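\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\def\be{\begin{eqnarray}}
\def\ee{\end{eqnarray}}
\def\nn{\nonumber}
\def\eq#1{(\ref{#1})}
\def\G{{\cal G}}
\def\W{{\cal W}}
\def\A{{\cal A}}
\def\M{{\cal M}}
\def\vv{{\bf v}}
\def\Tr{{\rm Tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{A Two-Photon Test of Horizontal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam proposed to detect a horizontal symmetry in the decays of the Higgs boson to fermion pairs. That test
gives no signal if the Higgs boson has its Standard-Model coupling to $W$ and $Z$. We show that in this case
the symmetry appears in the two-photon decay. Suppose that an exact horizontal symmetry is broken by Higgs
doublets, with no inert multiplet, and that a quark or charged lepton lies in an irreducible multiplet of
dimension $n$. Then there are at least $n$ charged Higgs bosons, none of which decouples, and the
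leading-order two-photon amplitude is less than $1-0.051\,n$ times its standard value. The corresponding
ceilings on the rate are 0.90, 0.81 and 0.72 for singlets, doublets and triplets. The amplitude bound holds for
every group, for any number of Higgs doublets and for metastable vacua, and it is optimal for each $n$.
\end{abstract}
\maketitle

The discovery of the Higgs boson settled how the third family gets its mass, but not why there are
three families. A horizontal symmetry relating them is one of the oldest proposed answers. It is hard to
test, since many groups can be made to fit the masses and mixing angles. One would like an observable that
responds to the symmetry in the same way whatever the group is.

Lam \cite{LAM} suggested one. In a renormalizable theory the condensates that split the families are those
of Higgs doublets with horizontal quantum numbers. He assumed the observed Higgs boson $h$ to be a
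horizontal singlet, and found that if the leptons form an irreducible triplet, the rate of
$h\to\tau^+\tau^-$ falls by more than a factor of 3. No such fall has been seen. The couplings of $h$
are close to those of the Standard Model (SM) \cite{PDG,LHC}, and point to the alignment limit $\kappa_V=1$,
where $\kappa_X$ denotes the coupling to $X$ in SM units. In that limit all tree-level fermion couplings of
$h$ are exactly standard, for any number of doublets \cite{BHRS}. Fermion pairs then say nothing about
horizontal symmetry.

Other signs of an exact symmetry are known. It can prevent the extra scalars from
decoupling \cite{FRS}. The work closest to ours is that of Bhattacharyya and Das \cite{BD}; see also
\cite{DLPSS}. They computed $h\to\gamma\gamma$ in the alignment limit for two doublets with $Z_2$ and for
three doublets with $S_3$ or $A_4$. They found that each charged scalar lowers the rate by about 10\%, and
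proposed to count doublets in this way. On the fermion side, realistic masses and mixing require the symmetry
to be completely broken \cite{LNS,GINSS}. The global minima of the most symmetric three-doublet potentials
fail to do this \cite{DIK,GSS,GINSS,IN}.

In this note we obtain a test that depends only on the size of the fermion multiplet, as Lam's does, but
needs no assumption about the horizontal quantum numbers of $h$. We show that the coupling found in the
examples of \cite{BD} holds for every group and representation. We then determine the least number of
condensing doublets that a given fermion multiplet requires, and construct models with exactly that number.

Let $\ell,q$ be the three families of left-handed leptons and quarks, and $E,U,D$ the right-handed charged
fermions. The scalars are any number of isodoublets $\Phi_a$ with a renormalizable potential, and there are
no further charged particles. Neutrino masses may be of Dirac type, or may come from the usual dimension-five
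operator, generated for instance by a seesaw. Let $\G$ be a group of global unitary transformations of the
family and doublet indices that leaves the Lagrangian invariant. We call it horizontal if it acts on at least
one of $\ell,q,E,U,D$ by more than overall phases. Let $n=1,2$ or $3$ be the largest dimension of an
irreducible multiplet among these five species.

Write $\langle\Phi^0_a\rangle=v_a/\sqrt2$. The vector $\vv=(v_a)$ has length $v=246$~GeV. Let $\W$ be the
complex span of the vectors $g\vv$, $g\in\G$, and put $N=\dim\W$. We call the doublets in $\W$ condensing.
Those orthogonal to $\W$ form whole multiplets without a condensate, which we call inert. The models of
\cite{LAM} have no inert multiplet, since each irreducible representation occurs there at most once and has a
condensate.

Two conditions are assumed throughout. (a) The vacuum is a local minimum at which every scalar, other than
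the three absorbed by $W$ and $Z$, has a positive tree-level mass. (b) As observed, the charged fermions are
massive, fermions of equal charge have different masses, and neither the quark nor the lepton mixing matrix
is block diagonal in any ordering. Our result is the following.

{\it A horizontal symmetry requires $N\ge n+1$. If there is no inert multiplet, if $\kappa_V=1$, and if the
charged scalars are heavier than $m_h/2$, then at leading order}
\be
\kappa_\gamma<1-\frac{N-1}{3\A}\le 1-\frac{n}{3\A},\qquad \A\simeq6.49,\label{main}
\ee
{\it where $\A$ is the magnitude of the SM loop amplitude. For each $n$ there are models with $N=n+1$ and the
observed masses and mixing in which $\kappa_\gamma$ comes arbitrarily close to the right-hand side.}

We begin with the couplings of $h$. In terms of canonically normalized real fields $\phi$, the potential and
the scalar mass matrix are
\be
V=\tfrac12\,\phi\cdot\mu^2\phi+T(\phi,\phi,\phi,\phi),\qquad \M^2=\mu^2+12\,T(\vv,\vv,\cdot,\cdot).\label{pot}
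\ee
Here $T$ is a symmetric tensor, and $\mu^2$ is the hermitian matrix in $\mu^2_{ab}\Phi_a^\dagger\Phi_b$. The
stationarity condition $\mu^2\vv+4T(\vv,\vv,\vv,\cdot)=0$ gives
\be
\M^2\vv=-2\mu^2\vv.\label{euler}
\ee
The coupling $\kappa_V$ is the cosine of the angle between $h$ and $\vv$. Thus $\kappa_V=1$ means
$\M^2\vv=m_h^2\vv$, or $\mu^2\vv=-\frac12m_h^2\vv$. Since $\mu^2$ commutes with $\G$, each $g\vv$ obeys the
same equation. Hence
\be
\mu^2=-\tfrac12m_h^2\quad\hbox{on all of }\W,\label{mu}
\ee
even when $\W$ is reducible. When $\W$ is irreducible, Schur's lemma and \eq{euler} show that $\vv$ is
automatically a mass eigenvector, as was noticed for $A_4$ in \cite{PR}.

A background value of $h$ multiplies $\vv$ by $1+h/v$. The fermion mass matrices are multiplied by the same
factor, which is why the fermion couplings are standard. The charged-scalar mass matrix $M_\pm^2=\mu^2+K$
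becomes $\mu^2+(1+h/v)^2K$. The potential therefore contains $C_{ij}\,hH_i^-H_j^+$ with $C=2K/v$. With no
inert multiplet there are $N-1$ physical charged scalars, of masses $m_i$, and \eq{mu} gives
\be
C_{ij}=\frac{2m_i^2+m_h^2}{v}\,\delta_{ij}.\label{coupling}
\ee

The standard one-loop formula \cite{HHG}, for SM couplings of $h$ to $W$ and to the top quark, is
\be
\kappa_\gamma=1-\frac{S}{\A},\qquad S=\sum_i\frac{vC_{ii}}{2m_i^2}F(m_i),\qquad
F(m)=\tau\left(\tau\arcsin^2\frac1{\sqrt\tau}-1\right),\label{loop}
\ee
where $\tau=4m^2/m_h^2>1$, and $\A\simeq8.33-1.84$ is the $W$ loop less the top loop. The series
$F=\frac13+\frac{8}{45\tau}+\cdots$ has positive coefficients, so $F$ decreases to $\frac13$ as $m$ grows.
It follows that
\be
S=\sum_{i=1}^{N-1}\left(1+\frac{m_h^2}{2m_i^2}\right)F(m_i)>\frac{N-1}{3},\label{S}
\ee
which is the first inequality in \eq{main}.

We turn to the inequality $N\ge n+1$. Its proof uses neither alignment nor the absence of inert multiplets.
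The first step is the argument of \cite{LNS,GINSS}. Suppose that $g\vv$ is a multiple of $\vv$. After a
hypercharge rotation, $g$ is an unbroken symmetry. Its action on $q$ commutes with both $M_uM_u^\dagger$ and
$M_dM_d^\dagger$, so by (b) it is diagonal in both mass bases. As the mixing matrix is not block diagonal,
this action is an overall phase. The mass matrices are invertible, so the same is true on $U$ and $D$. The
argument for $\ell$ and $E$ is identical. Thus an element that fixes the ray of $\vv$ acts on each of the
five species by a phase.

Let $L$ be the number of distinct rays $g\vv$. A horizontal group must have $L\ge2$, and hence $N\ge2$. This
settles $n=1$. Moreover, the matrices by which $\G$ acts on a fermion multiplet take at most $L$ values up to
phases. By Burnside's theorem, the matrices of an irreducible representation of dimension $n$ span a space of
dimension $n^2$. Therefore
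\be
L\ge n^2.\label{burn}
\ee
In what follows we restrict $V$ to neutral fields in $\W$ of fixed length $v$, and regard it as a function on
rays. By (a), the vacuum is a nondegenerate minimum of this function. In particular it is an isolated
stationary point.

If $N=2$, a ray is a unit vector ${\bf r}$ in three real dimensions, and the function is
${\bf r}\cdot\Lambda{\bf r}+2{\bf b}\cdot{\bf r}$ plus a constant, with $\Lambda$ traceless. The group acts by
rotations preserving $\Lambda$ and ${\bf b}$. All the rays $g\vv$ therefore satisfy
$(\Lambda-\nu){\bf r}=-{\bf b}$ with the same Lagrange multiplier $\nu$. If there were three of them, the whole
circle through them would satisfy this equation, and the vacuum would not be isolated. Hence $L\le2$, in
agreement with \cite{IV2}. By \eq{burn}, $n\ge2$ requires $N\ge3$.

It remains to exclude $n=N=3$. Let $\Gamma$ be the image of $\G$ in the group $PSU(3)$ of unitary
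transformations of $\W$ modulo phases. Let $\hat\Gamma\supset\Gamma$ be the group of all such transformations
that preserve the three-doublet potential on $\W$. Suppose first that $\hat\Gamma$ has a nontrivial identity
component. This component fixes the ray of $\vv$, which is isolated. Being a normal subgroup, it fixes the ray
of every $g\vv$. Its common eigenspaces containing these vectors span $\W$, are at least two in number, and
are permuted transitively by $\G$. They must therefore be three lines. Then $L=3$, contrary to \eq{burn}.

So $\hat\Gamma$ is finite. Ivanov and Vdovin \cite{IV} proved that the finite groups which occur as the full
unitary symmetry group of a three-doublet potential are
\be
Z_2,\ Z_3,\ Z_4,\ Z_2^2,\ S_3,\ D_4,\ A_4,\ S_4,\ Z_3^2\rtimes Z_2,\ Z_3^2\rtimes Z_4.\label{list}
\ee
The generators are listed in \cite{IN}. In a suitable basis, $A_4$ (alone or inside $S_4$) is generated by the
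cyclic permutation of the doublets and their sign flips. The subgroup $Z_3^2=\Delta(27)/Z_3$ is generated by
the cyclic permutation and ${\rm diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$. By \eq{burn},
$\Gamma$ has at least nine elements. The first six groups in \eq{list} are too small. The last has no
subgroup of order 12, because its $Z_4$ normalizes no $Z_3$. Hence $\Gamma$ contains $A_4$ or $Z_3^2$, and
$\W$ is irreducible.

We show below that in both cases $\vv$ is an eigenvector of some element $g\ne1$ of $\Gamma$. This gives a
contradiction. Indeed, let $M_d(z)$ be the down-quark mass matrix that a condensate $z\in\W$ would produce. The
kernel of this linear map is invariant under $\G$ and does not contain $\vv$, so it is zero. Since $g$ acts on
$q$ and $D$ by phases, $M_d(gz)=e^{i\chi}M_d(z)$ for all $z$, with a fixed $\chi$. Then $g$ is a phase on $\W$,
that is, $g=1$ in $\Gamma$.

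For global minima, the existence of such a $g$ can be read from \cite{DIK,IN}. We need it for all
nondegenerate local minima. Let $z=(z_1,z_2,z_3)$ be the neutral fields, scaled to unit length. Put
$r_i=|z_i|^2$, and let $(ijk)$ run over the cyclic permutations of $(123)$. The quadratic part of $V$ is
constant on the sphere, so only the quartic part matters.

Consider $A_4$ first. If some $z_i$ vanishes, $z$ is an eigenvector of a sign flip, so let all $r_i>0$. The
quartic invariants are $\sum r_i^2$, $\sum r_jr_k$ and $\re[\zeta\sum(z_j^*z_k)^2]$. We must have
$\zeta\ne0$, or the relative phases would be flat directions. Up to a constant and a positive factor, the
function to be minimized is
\be
f=\sum r_jr_ke_i,\qquad e_i=\cos\varphi_i-\gamma,\qquad \varphi_i=\arg[\zeta(z_j^*z_k)^2],
\ee
with $\gamma$ a constant, and with $\sum r_i$ and $\Theta=\sum\varphi_i$ fixed. At a stationary point,
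$\sin\varphi_i=\rho r_i$ for some $\rho$, and $r_je_k+r_ke_j$ is independent of $i$.

Two of the $\varphi_i$ must coincide. This is clear if $\rho=0$. If $\rho\ne0$, eliminating the $r_i$ shows
that $\sin(\Theta-\varphi)+\gamma\sin\varphi$ has the same value at the three angles. If this function of
$\varphi$ vanished identically, all nearby angles with sum $\Theta$ and $r_i\propto\sin\varphi_i$ would give
stationary points, which is excluded. It is therefore a nonzero sinusoid, and takes no value three times in a
period.

Let then $\varphi_2=\varphi_3=\varphi$, $e_2=e_3=e$ and $\varphi_1=\psi$. The shift $r_{2,3}\to r_{2,3}\pm x$
changes $f$ by $e_1(r_3-r_2)x-e_1x^2$, so a nondegenerate minimum has $r_2=r_3$. Rescale to $r_2=r_3=1$,
$r_1=s$. The remaining conditions are
\be
\sin\psi=s\sin\varphi,\qquad e_1=(2-s)e.\label{a4}
\ee
If $s=1$, all $r_i$ are equal and all $\varphi_i$ are equal. Then $(z_1^2,z_2^2,z_3^2)$ is an eigenvector of
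the cyclic permutation. Hence $z$ is an eigenvector of that permutation combined with sign flips, as required.
If $s\ne1$, divide $\cos^2\varphi-\cos^2\psi=(s^2-1)\sin^2\varphi$ by $s-1$ and use
$\cos\varphi-\cos\psi=(s-1)e$. This gives
\be
e(\cos\varphi+\cos\psi)=(s+1)\sin^2\varphi.\label{a4b}
\ee
Now make the variations $\delta r=(0,x,-x)$, $\delta\varphi=(0,\theta,-\theta)$ and
$\delta r=(-2x,x,x)$, $\delta\varphi=(-2\theta,\theta,\theta)$. By \eq{a4}, the second-order changes of $f$ are
respectively
\be
Q_-&=&(s-2)e\,x^2+2s\sin\varphi\,x\theta-s\cos\varphi\,\theta^2,\nn\\
Q_+&=&-(s+2)e\,x^2+2(s+2)\sin\varphi\,x\theta-(2\cos\psi+s\cos\varphi)\,\theta^2.
\ee
By \eq{a4b}, their determinants satisfy
\be
\frac{\det Q_-}{s}+\frac{\det Q_+}{s+2}=2e(\cos\varphi+\cos\psi)-2(s+1)\sin^2\varphi=0.
\ee
The two forms cannot both be positive definite, so $s\ne1$ is impossible.

Consider next $Z_3^2$. The general quartic invariant is a hermitian form in the pair $(z_i^2,\sqrt2z_jz_k)$,
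summed over $i$, and the unit form gives $|z|^4$. Subtracting the larger eigenvalue of the form, we see that
the vacuum is a nondegenerate maximum on the unit sphere of
\be
f=\sum|\alpha z_i^2+\beta z_jz_k|^2=|Bz|^2,\qquad B_{ii}=\alpha z_i,\quad B_{jk}=B_{kj}=\tfrac12\beta z_i,
\ee
for some complex $\alpha,\beta$. Here $B=t(z,\cdot,\cdot)$ for a constant symmetric tensor $t$. Let $c^2$ be
the value of $f$ at the maximum, and move to the ray of $z+\delta$, with $z^\dagger\delta=0$. The first order
gives $B^\dagger Bz=c^2z$. The second order gives, for $\delta\ne0$,
\be
4|B\delta|^2+2\,\re t(\delta,\delta,(Bz)^*)-2c^2|\delta|^2<0.\label{second}
\ee
Adding the same inequality for $i\delta$ yields $2|B\delta|^2<c^2|\delta|^2$. Thus $c>0$, and $c^2$ is a simple
eigenvalue of $B^\dagger B$. Since $B$ is symmetric, $(Bz)^*$ is an eigenvector with the same eigenvalue. By a
choice of the phase of $z$ we may therefore write $Bz=cz^*$, or
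\be
\alpha z_i^2+\beta z_jz_k=cz_i^*.\label{eig}
\ee
By the Takagi factorization, the complement of $z$ has an orthonormal basis with
$B\delta_m=\sigma_m\delta_m^*$ and $\sigma_m\ge0$. For $\delta=\delta_m$, \eq{second} reads
$2(2\sigma_m-c)(\sigma_m+c)<0$. Computing also $\Tr B^\dagger B$, we have
\be
\sigma_1,\sigma_2<\tfrac12c,\qquad c^2+\sigma_1^2+\sigma_2^2=|\alpha|^2+\tfrac12|\beta|^2.\label{takagi}
\ee

Multiplying \eq{eig} by $z_i$ gives $\alpha z_i^3=cr_i-J$, with $J=\beta z_1z_2z_3$. If $\alpha=0$, the $r_i$
are equal and the relative phases are flat, so $\alpha\ne0$. Each $r_i$ is a root of the cubic
$|\alpha|^2r^3-|cr-J|^2$. Suppose the $r_i$ are distinct. Then $J\ne0$, for otherwise zero is a double root.
The sum of the roots gives $|\alpha|=c$, and their product gives $|\beta|=|\alpha|$. This makes
$\sigma_1^2+\sigma_2^2=\frac12c^2$, contrary to \eq{takagi}. So two of the $r_i$ are equal, and with them two of
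the $z_i^3$. Applying an element of the group, we may take $z=(x,y,y)$.

If $y=0$ or $x^3=y^3$, then $z$ is proportional to $(1,0,0)$ or to $(\omega^m,1,1)$. Each of these is an
eigenvector of a nontrivial element of $Z_3^2$, as required. Otherwise \eq{eig} can be solved for the couplings:
\be
\alpha=c\,\frac{|x|^2-|y|^2}{x^3-y^3},\qquad \beta=c\,\frac{x^2y^*-x^*y^2}{y\,(x^3-y^3)}.
\ee
The direction $(0,1,-1)$ gives $\sigma_1=|\alpha y-\frac12\beta x|$. Substituting, and using $|x|^2+2|y|^2=1$,
\be
&&|\alpha|^2+\tfrac12|\beta|^2-\tfrac32c^2=\tfrac12c^2X,\qquad \sigma_1^2-\tfrac14c^2=\tfrac34c^2X,\nn\\
&&X=\frac{(|x|^2-|y|^2)\left[\,|y|^4(3|x|^2-|y|^2)-2\,\re(xy^*)^3\right]}{|y|^2\,|x^3-y^3|^2}.
\ee
The equality in \eq{takagi} then gives $\sigma_2^2-\frac14c^2=-\frac14c^2X$. Whatever the sign of $X$, one of
the $\sigma_m$ is at least $\frac12c$, which is impossible. This completes the proof of $N\ge n+1$, and of
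\eq{main}.

We now show that the bound is optimal. Take $n+1$ doublets with the potential
\be
V=\lambda\Big(\sum_a\Phi_a^\dagger\Phi_a-\frac{v^2}2\Big)^2
+\lambda_c\sum_{a<b}\left(\Phi_a^\dagger\Phi_a\,\Phi_b^\dagger\Phi_b-|\Phi_a^\dagger\Phi_b|^2\right)+\lambda'P,
\label{model}
\ee
where the three couplings are positive. The quartic invariant $P$ will be a sum of squares that vanishes on a
chosen neutral ray, and has a nondegenerate zero there among neutral rays. All three terms are nonnegative, so
this ray gives a global minimum satisfying (a). Since $\mu^2=-\lambda v^2$ is a multiple of the identity,
\eq{euler} gives $\kappa_V=1$ and $m_h^2=2\lambda v^2$. The charged scalars have $m_i^2\ge\lambda_cv^2/2$, so
by \eq{S}, $S\to n/3$ as $\lambda_c$ grows. Already for $m_i=400$~GeV, $\kappa_\gamma$ is within 0.01 of the
bound. We have only to supply $P$ and the fermions. In the three models below the quarks are invariant under
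$\G$, and get arbitrary mass matrices from an invariant doublet $\Phi_0$. Neutrino masses come from the
dimension-five operator.

For $n=1$, take $\G=Z_2$, with a second doublet $\Phi_1$ and one of the $E$'s odd. The invariant
$P=(\Phi_0^\dagger\Phi_0-\Phi_1^\dagger\Phi_1)^2+(\im\Phi_0^\dagger\Phi_1)^2$ has a nondegenerate zero at
$(1,1)$, and all mass matrices are arbitrary.

For $n=2$, take $\G=S_3$. The doublets $\Phi_\pm$ are multiplied by $\omega^{\pm1}$ under one generator and
exchanged by the other. For the ray $(z_0,z_+,z_-)=(1,a,b)$, with $a\ne b$ positive, put
\be
P&=&\left[\Phi_+^\dagger\Phi_++\Phi_-^\dagger\Phi_--(a^2+b^2)\Phi_0^\dagger\Phi_0\right]^2
+\left|\Phi_+\otimes\Phi_-+\Phi_-\otimes\Phi_+-2ab\,\Phi_0\otimes\Phi_0\right|^2\nn\\
&&+\left|ab\,(\Phi_0^\dagger\Phi_++\Phi_-^\dagger\Phi_0)-(a+b)\Phi_+^\dagger\Phi_-\right|^2,
\ee
where $\otimes$ refers to isospin. Keep $z_0=1$ and let $\delta z_\pm/z_\pm=x_\pm+iy_\pm$. The first two
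expressions vanish to first order only if $a^2x_++b^2x_-=x_++x_-=y_++y_-=0$, so that $x_\pm=0$. The third then
equals $3iab(a+b)y_+$. The zero is therefore nondegenerate.

Let $\ell=(\ell_0,\ell_\pm)$ transform like the scalars. Let two of the $E$'s be invariant and the third odd
under the exchange. Couple them respectively to $\bar\ell_0\Phi_0$ and to
$\bar\ell_+\Phi_+\pm\bar\ell_-\Phi_-$. At $a=b$ the columns of the mass matrix are orthogonal, and the three
masses are proportional to the three couplings. By the implicit function theorem, the observed masses can
be obtained for all $a/b$ near 1. The symmetric products of the scalars contain the singlet $z_0^2$ and two
$S_3$ doublets, with values $(a,b)$ and $(b^2,a^2)$. These two vectors are independent, and the symmetric
products of the $\ell$'s contain only invariant singlets and doublets. The neutrino mass matrix is therefore
arbitrary, and so is the lepton mixing.

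For $n=3$, take $\G=A_4$, with $\Phi_0$ and a triplet $\Phi_i$. There are four real triplets of bilinears,
defined by $x_i+iy_i=\Phi_0^\dagger\Phi_i$ and $u_i+iw_i=\Phi_j^\dagger\Phi_k$. Put
\be
P=\Big(\sum_i\Phi_i^\dagger\Phi_i-a\,\Phi_0^\dagger\Phi_0\Big)^2
+\Big|\sum_i\Phi_i\otimes\Phi_i-b\,\Phi_0\otimes\Phi_0\Big|^2
+|{\bf u}-c_1{\bf x}-c_2{\bf y}-c_3{\bf w}|^2,
\ee
with $b$ complex and $a,c_m$ real. On the neutral ray $(1,z)$ we have $z={\bf x}+i{\bf y}$,
$u_i=x_jx_k+y_jy_k$ and ${\bf w}={\bf x}\times{\bf y}$. If ${\bf x}\times{\bf y}\ne0$, the vectors
${\bf x},{\bf y},{\bf w}$ form a basis. There is then exactly one choice of the constants for which $P$ vanishes
on this ray, and it is rational in ${\bf x},{\bf y}$.

The first two terms fix the lengths and the scalar product of ${\bf x}$ and ${\bf y}$. They leave only the
rotations $\delta{\bf x}=\epsilon\times{\bf x}$, $\delta{\bf y}=\epsilon\times{\bf y}$. The zero is
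nondegenerate if the linear map from $\epsilon$ to the variation of
${\bf u}-c_1{\bf x}-c_2{\bf y}-c_3{\bf w}$, at fixed $c_m$, is invertible. Its determinant is a rational
function of ${\bf x},{\bf y}$. At ${\bf x}=(2,0,0)$, ${\bf y}=(0,1,0)$ we have $c_m=0$ and
$\delta{\bf u}=(\epsilon_1,-4\epsilon_2,3\epsilon_3)$, so this function is not identically zero. Hence an open
dense set of directions $z$ can be realized as vacua of \eq{model}. The fourth doublet thus removes the
obstruction found above.

Let $E$ be a triplet, and let the $\ell$'s be the three inequivalent singlets of $A_4$. The $k$th row of the
charged-lepton mass matrix is a free coupling times $(\omega^{k}z_1,\omega^{2k}z_2,z_3)$. At $z=(1,1,i)$ the
rows are orthogonal, so the observed masses can be obtained for all nearby $z$. Near this point the three
singlets $z_0^2$ and $\sum_m\omega^{\pm m}z_m^2$ are nonzero, so the neutrino mass matrix is arbitrary. Any $z$
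of the dense set in this neighbourhood gives the required model.

The triplet can also be placed among the quarks. Br\'ee {\it et al.}\ \cite{BCRS} fitted all quark masses and
mixing parameters, well within errors, with $q$ and three doublets in triplets of $A_4$. They obtained the
necessary condensate by breaking $A_4$ softly. With the leptons invariant and coupled to $\Phi_0$, the
potential above approximates its direction as closely as desired with $A_4$ exact. These models are meant only
to show optimality, and we do not claim that they pass other experimental tests.

Let us compare \eq{main} with experiment. For $\kappa_V=1$ the leading-order production rates of $h$ and its
main partial widths are standard, and any decay into new scalars only lowers the signal. Neglecting the
per-mille change in the total width, the two-photon signal strength is at most $\kappa_\gamma^2$. The ceilings are
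\be
\begin{array}{l|ccc}
\hbox{largest fermion multiplet}&\ \hbox{singlet}\ &\ \hbox{doublet}\ &\ \hbox{triplet}\ \\ \hline
\hbox{least number of charged scalars}\ &1&2&3\\
\hbox{ceiling on }\kappa_\gamma&0.949&0.897&0.846\\
\hbox{ceiling on the rate}&0.90&0.81&0.72
\end{array}
\ee
The last line could fail only if the scalar loops reversed the sign of the amplitude, with
$S>2\A-n/3\simeq12$. For $m_i\ge80$~GeV each term of \eq{S} is below 1.16, so this would take at least eleven
charged scalars. The world average of the signal strength quoted in \cite{PDG} is $1.10\pm0.06$. The triplet
and doublet ceilings lie about six and five times the error below it. The singlet ceiling is closer to the
data. It covers the abelian groups, for which \cite{LAM} predicts no effect.

The case studied in \cite{LAM} lies away from alignment, and is easily disposed of. Suppose that $h$ belongs to
the only invariant doublet, and that $\ell$ and $E$ are the same irreducible triplet. The singlet part of the
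lepton mass matrix $M$ is $\frac13\Tr M$ times the identity, and $|\Tr M|\le m_e+m_\mu+m_\tau$. The
condensate that produces it is at least $\kappa_Vv$. Hence
$\kappa_V|\kappa_\tau|\le(m_e+m_\mu+m_\tau)/3m_\tau\simeq0.35$, whether or not $M$ is diagonal. This is far
below the measured value \cite{PDG}.

The two hypotheses behind \eq{coupling} can be relaxed at a calculable cost. Suppose that the quartic
potential lies between $0$ and $\bar\lambda(\sum\Phi_a^\dagger\Phi_a)^2$. Let $\hat a$ be a neutral and
$\hat x$ a charged unit vector in the space of real fields. Charge conservation forbids terms odd in $\hat x$,
so the quartic potential at $\alpha\hat a+\beta\hat x$ is $t_a\alpha^4+p\,\alpha^2\beta^2+t_x\beta^4$, with
$0\le t_a,t_x\le\bar\lambda/4$. Positivity, and the upper bound at $\alpha=\beta$, give
\be
-\tfrac12\bar\lambda\le-2\sqrt{t_at_x}\le p=6\,T(\hat a,\hat a,\hat x,\hat x)\le\bar\lambda.\label{p}
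\ee

First keep $\kappa_V=1$, but allow $N_0$ inert doublets, whose charged components may mix with the others.
For $\hat a=\vv/v$ we have $t_a=m_h^2/8v^2$, so \eq{p} gives $K\ge-k$, with $k=m_hv\sqrt{\bar\lambda/2}$. On
the $(N-1)$-dimensional part $\W'$ of $\W$ orthogonal to $\vv$, the nonnegative matrix $K+k$ acts as
$Y=M_\pm^2+\frac12m_h^2+k$, by \eq{mu}. The Cauchy--Schwarz inequality then gives
$\xi^\dagger(K+k)\xi\ge|\xi^\dagger Y\eta|^2/\eta^\dagger Y\eta$ for every $\xi$ and every nonzero $\eta\in\W'$.
Take $\xi$ to be the $i$th mass eigenvector and maximize over $\eta$. The result is $K_{ii}+k\ge\Pi_{ii}Y_{ii}$,
where $\Pi$ is the orthogonal projector on $Y^{1/2}\W'$. Since $\sum\Pi_{ii}=N-1$ and $\sum(1-\Pi_{ii})=N_0$,
\be
S>\frac n3-N_0\,\frac{k\,F(m_0)}{m_0^2},\label{inert}
\ee
where $m_0$ is the lightest charged mass. For $\bar\lambda=4$, about thirty times the SM value, and
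$m_0=300$~GeV, each inert doublet raises the ceiling on $\kappa_\gamma$ by less than 0.03. To hide a triplet
one needs a light charged scalar or several inert doublets.

Next let there be no inert multiplet, but let $h$ point along $\kappa_V\vv/v+\varepsilon\hat b$, where
$\hat b$ is a unit vector orthogonal to $\vv$, $\kappa_V\ge0$ and $\varepsilon=\sqrt{1-\kappa_V^2}$. By \eq{pot},
$\frac12vC=\kappa_VK+12\,\varepsilon v\,T(\vv,\hat b,\cdot,\cdot)$. Applying \eq{p} to
$\hat a=(\vv/v\pm\hat b)/\sqrt2$ and subtracting shows that the last term is at least
$-\frac32\varepsilon\bar\lambda v^2$. Let $\mu_A^2$ be the distinct eigenvalues of $\mu^2$, and $f_A$ the
fraction of $v^2$ in each eigenspace. The eigenspaces are invariant under $\G$, so the smallest fraction $f_0$
is positive. Subtracting $m_h^2\vv$ from both sides of \eq{euler} and squaring gives the sum rule
\be
\sum_Af_A\,(2\mu_A^2+m_h^2)^2=\sum_H\kappa_{V,H}^2\,(m_H^2-m_h^2)^2\equiv\Delta^2,
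\ee
where $H$ runs over the other neutral scalars and $\sum_H\kappa_{V,H}^2=\varepsilon^2$. Thus
$\mu^2\le-\frac12m_h^2+\Delta/(2\sqrt{f_0})$, and
\be
S\ge\sum_{i=1}^{N-1}\left[\kappa_V+\frac{1}{2m_i^2}
\left(\kappa_Vm_h^2-\frac{\kappa_V\Delta}{\sqrt{f_0}}-3\varepsilon\bar\lambda v^2\right)\right]F(m_i).\label{mis}
\ee
As long as the round bracket is nonnegative, $S>\kappa_Vn/3$ for all charged masses. The effect therefore
persists in a finite neighbourhood of alignment. Present measurements of $\kappa_V$ do not by themselves
confine a model to that neighbourhood, and we do not claim to exclude misaligned models.

All of this is at leading order, with a tree-level potential and a one-loop decay amplitude. Higher orders can
matter when the quartic couplings are large. The test does not apply if the symmetry is broken softly or by
gauge-singlet condensates, since the effective $\mu^2$ then need not commute with $\G$.

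In conclusion, standard couplings of the Higgs boson to fermions and to $W$ and $Z$ do not conceal a horizontal
symmetry broken by Higgs doublets. A fermion multiplet of dimension $n$ requires $n+1$ condensing doublets, and
no more. In the alignment limit, and without inert multiplets, each of the resulting charged scalars removes
more than 5\% of the two-photon amplitude. A single decay rate therefore limits the size of the fermion
multiplets for all horizontal groups at once.

\end{document}
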